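\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)},itemsep=.4ex}
\newcommand{\sm}{\smallsetminus}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{keylemma}[lemma]{Key Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}

\title[Vertex-transitive graphs of connectivity $<5$: a short proof]
{A short proof of the characterisation of vertex-transitive finite graphs
of connectivity $<5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kurkofka and Planken's
characterisation of the vertex-transitive finite graphs of connectivity
less than five. In place of canonical decompositions, we compare one
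minimal separation with one of its images under an automorphism.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the following problem.

\begin{problem}\label{prob}
Determine the vertex-transitive finite graphs in which deleting at most
four vertices can cut off more than a trivial piece.
\end{problem}

Separators of size at most two were treated by Droms, Servatius and
Servatius~\cite{DSS}, and those of size three by Carmesin and
Kurkofka~\cite{CK}. Kurkofka and Planken~\cite{KP} recently settled the
case of size four. Their proof runs through more than forty numbered
statements. It also draws on the theory of their
tetra-decomposition~\cite{Tetra}, including its Crossing Lemma and its
analysis of block-bagels and Tutte-bagels.

We show that Problem~\ref{prob} can be solved without decomposing the
graph. Take a non-trivial separation with a smallest possible side $A$,
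and move its separator into $A$ by an automorphism. A few lines of
counting give $|A|\le4$. In cubic graphs the same works for edge-cuts.
So the graph contains a small configuration, by vertex-transitivity it
contains one at every vertex, and from this we read off its structure.
The two counting arguments are Key Lemmas~\ref{key4} and~\ref{key3}.
Our proofs use no result from the literature.

To state the theorem we need some definitions. A \emph{separation} of a
graph $G$ is a partition $(A,S,B)$ of $V(G)$ whose \emph{sides} $A$ and
$B$ are non-empty and have no edge between them. Its \emph{order} is
$|S|$. A $(k-1)$-connected graph is \emph{quasi-$k$-connected} if each
separation of order $k-1$ has a side of size one. A quasi-4-connected
graph is \emph{2-quasi-5-connected} if each separation of order four has
a side of size at most two.

An \emph{arc} is an ordered pair of adjacent vertices, and $G$ is
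\emph{arc-transitive} if its automorphisms act transitively on its arcs.
Let $Q$ be an $r$-regular graph and $H$ a graph on $r$ vertices. An
\emph{$H$-expansion} of $Q$ has the arcs of $Q$ as its vertices. It is
formed by joining each arc to its reverse and, for each $v\in V(Q)$,
placing a copy of $H$ on the $r$ arcs that start at~$v$.

A \emph{ring of length $\ell\ge3$} is a graph whose vertex-set is
partitioned into $\ell$ cyclically ordered pairs, such that consecutive
pairs are joined either completely or by a perfect matching, and no other
edges run between pairs. Five kinds of ring occur in the theorem:
\begin{center}\small
\begin{tabular}{lll}
\hline
name & pairs are & joins are\\
\hline
cycle of $K_4$-bags & edges & complete\\
cycle of $K_{2,2}$-bags & non-edges & complete\\
cycle of $C_4$-bags & edges & matchings\\
cycle alternating between $K_4$-bags and $C_4$-bags
  & edges & alternating\\
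cycle alternating between $K_{2,2}$-bags and $C_4$-torsos
  & non-edges & alternating\\
\hline
\end{tabular}
\end{center}
Here `alternating' means that $\ell$ is even and complete joins alternate
with matchings. The \emph{cycle of triangle-bags of length $\ell$} is the
square $C_\ell^2$ of the $\ell$-cycle. These are the graphs of
\cite[Definition~2.3 and Observation~2.4]{KP}, written out explicitly; the
pairs of a ring are the adhesion-sets used there.

\begin{mainresult}[Kurkofka and Planken~{\cite[Theorem~1]{KP}}]\label{main}
Let $G$ be a quasi-4-connected finite graph. Then $G$ is vertex-transitive
precisely when it appears in this list:
\begin{enumerate}
\item quasi-5-connected vertex-transitive graphs of degree $\ge4$;
\item 2-quasi-5-connected vertex-transitive graphs of degree $3$;
\item the $K_4$-expansions and the vertex-transitive $C_4$-expansions of
  quasi-5-connected 4-regular arc-transitive graphs;
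\item cycles of $K_4$-bags of length $\ge4$;
\item cycles alternating between $K_4$-bags and $C_4$-bags of length $\ge4$;
\item cycles of triangle-bags of length $\ge6$;
\item cycles alternating between $K_{2,2}$-bags and $C_4$-torsos of
  length $\ge6$;
\item cycles of $C_4$-bags of length $\ge4$, and $K_3\square K_2$;
\item cycles of $K_{2,2}$-bags of length $\ge3$, their $K_4$-expansions
  and their vertex-transitive $C_4$-expansions;
\item the line graph of the cube, its $K_4$-expansion and its three
  vertex-transitive $C_4$-expansions.
\end{enumerate}
\end{mainresult}

The three $C_4$-expansions in (x) are specified by a figure in~\cite{KP}.
We describe them in Lemma~\ref{three} and show that there are no others.
The same tools also give the version of Theorem~\ref{main} for all
connected graphs, which in~\cite{KP} additionally relies on the
decomposition from~\cite{CK}.

\begin{maincorollary}[{\cite[Corollary~2]{KP}}]\label{cor}
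A connected finite graph is vertex-transitive precisely when it is listed
in Theorem~\ref{main}, is the $K_3$-expansion of a cubic
2-quasi-5-connected arc-transitive graph, or is a cycle, $K_2$ or $K_1$.
\end{maincorollary}

This includes the $K_3$-expansion of the cube, which \cite{KP} lists
separately: the cube is quasi-4-connected and has only eight vertices, so
it is 2-quasi-5-connected.

\medskip
\noindent\textbf{More related work.}
Studying a smallest side of a separation is the method of atoms of
Mader~\cite{Mader70} and Watkins~\cite{Watkins}, and our
inequality~\eqref{count} adapts an argument of Mader~\cite{Mader71}.
Smallest sides with at least two vertices are Hamidoune's 2-atoms, and the
bound $|A\cap C|\le1$ below is their intersection property;
see~\cite{Ham,HLL}. The partition into twin classes also appears
in~\cite{HLL}.

For 4-regular graphs, quasi-5-connectivity is close to the notions of
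super- and hyperconnectivity. Meng~\cite{Meng} characterised these for
graphs that are both vertex- and edge-transitive, and the line graph of
the cube already occurs there as an exception. Tian and Meng~\cite{TM}
characterised them for vertex-transitive graphs of degrees four and five.
This overlaps in scope with Section~\ref{sec4}; we know \cite{TM} only
through its abstract and have not compared the arguments. Line graphs of
cubic graphs arise from 4-regular graphs of girth three in the work of
Poto\v{c}nik and Wilson~\cite{PW}, as they do here.

Key Lemma~\ref{key3} is a variant of the smallest cases of a theorem of
Nedela and \v{S}koviera~\cite{NS}, which equates cyclic connectivity and
girth in cubic vertex-transitive graphs. Cubic vertex-transitive graphs of
girth at most five were classified by Eiben, Jajcay and
\v{S}parl~\cite{EJS} and by Poto\v{c}nik and Vidali~\cite{PV}.
Lemmas~\ref{contract} and~\ref{ladder} reprove the parts of this that we
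need. Kurkofka and Planken also contract cliques and 4-cycles as in
Lemma~\ref{contract}, and they move separators into minimal sides when the
separations are nested. Our contribution is to combine these ideas into a
direct proof of Theorem~\ref{main}, in which the bound $|A|\le4$ replaces
the whole analysis of crossing separations.

\medskip
\noindent\textbf{Organisation of this paper.}
Section~\ref{secList} shows that the listed graphs are vertex-transitive
and how to recognise them locally. Section~\ref{sec4} treats degree at
least four. Section~\ref{sec3} treats degree three and completes the proof
of Theorem~\ref{main}. The appendix derives Corollary~\ref{cor}.

\medskip
\noindent\textbf{Terminology.}
Graphs are finite and simple, and $|G|$ is the number of vertices of $G$.
For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$
with a neighbour in $X$. If $X\neq\emptyset$ and $X\cup N(X)\neq V(G)$,
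then $X$ is a side of a separation of order $|N(X)|$. Distinct vertices
$u,v$ are \emph{twins} if $N(u)\sm\{v\}=N(v)\sm\{u\}$; they may be
adjacent. A \emph{copy} of $H$ is a subgraph isomorphic to $H$. Note that
connected arc-transitive graphs are vertex-transitive and edge-transitive.

\section{Analysing the graph-classes}\label{secList}

\begin{lemma}\label{easy}
The $K_r$-expansion of an $r$-regular arc-transitive graph is
vertex-transitive, and so is every graph listed in Theorem~\ref{main}.
\end{lemma}
\begin{proof}
An automorphism of a graph permutes its arcs and thereby induces an
automorphism of its $K_r$-expansion. This gives the first assertion.

A ring with complete joins can be rotated and reflected, and the vertices
of any one pair can be swapped. Hence cycles of $K_4$-bags are
vertex-transitive and cycles of $K_{2,2}$-bags are arc-transitive. The line
graph of the cube is arc-transitive too, because the automorphisms of the
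cube act transitively on its directed paths of length two.

In a ring with alternating joins each pair meets only one matching. So we
can label the $i$th pair by $\{i\}\times\{0,1\}$, for $i\in\mathbb Z_\ell$,
such that the matchings preserve the second coordinate. The automorphisms
sending $(i,x)$ to $(i,1-x)$, to $(i+2,x)$ and to $(1-i,x)$ generate a
transitive group. Finally, a cycle of $C_4$-bags is either
$C_\ell\square K_2$ or a $2\ell$-cycle with opposite vertices joined.
These graphs and $C_\ell^2$ are clearly vertex-transitive.
\end{proof}

A $C_4$-expansion of a 4-regular graph $Q$ amounts to choosing, at each
vertex of $Q$, one of the three \emph{pairings} of its four edges; paired
edges give opposite vertices of the 4-cycle. If $Q$ is the line graph of
the cube, then two edges at a vertex lie in a common triangle, in a common
4-cycle, or in neither. These three \emph{types} are mutually exclusive,
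and each defines one of the three pairings at that vertex.

\begin{lemma}\label{three}
Up to isomorphism, the line graph $Q$ of the cube has exactly three
vertex-transitive $C_4$-expansions: those that use the same type of pairing
at all vertices.
\end{lemma}
\begin{proof}
The automorphisms of $Q$ preserve types and are transitive on arcs, so
these three expansions are vertex-transitive. In any $C_4$-expansion of
$Q$, a cycle other than the inserted 4-cycles uses at least three disjoint
edges between them, so it has length at least six. Therefore every
isomorphism between two expansions induces an automorphism of $Q$ that
maps chosen pairings to chosen pairings. It follows that a
vertex-transitive expansion uses only one type, and that different types
give non-isomorphic graphs.
\end{proof}

The next three lemmas recognise the listed graphs from local information.

\begin{lemma}\label{twins}
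Let $G$ be a connected vertex-transitive graph with twins $u,v$ such that
$|N(\{u,v\})|\le4$. Then $G$ is complete, a $K_{m,m}$ with $m\le4$, a cycle
of $K_{2,2}$-bags, or a cycle of $K_4$-bags of length $\ge4$.
\end{lemma}
\begin{proof}
Group the vertices by their closed neighbourhoods if $uv$ is an edge, and
by their open neighbourhoods otherwise. The classes are cliques in the
first case and independent in the second. Any two classes are joined
completely or not at all. By vertex-transitivity, all classes have the same
size $m\ge2$ and are joined to the same number $j$ of other classes, where
$mj\le4$. If $j\le1$, then $G$ is complete or $K_{m,m}$. Otherwise $m=j=2$,
and the classes are the pairs of a ring with complete joins. The cycle of
$K_4$-bags of length three is complete.
\end{proof}

\begin{lemma}\label{contract}
Let $H\in\{K_3,K_4,C_4\}$ and let $G$ be a connected vertex-transitive
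graph. Assume that every vertex lies in exactly one copy of $H$, that this
copy is induced, and that the vertex has exactly one neighbour outside it.
Then one of the following holds:
\begin{itemize}
\item $G$ is an $H$-expansion of a connected $|H|$-regular arc-transitive
  graph;
\item $H=K_3$ and $G=K_3\square K_2$;
\item $H=K_4$ and $G$ is listed in Theorem~\ref{main}\,{\normalfont(v)};
\item $H=C_4$ and $G$ is listed in Theorem~\ref{main}\,{\normalfont(vii)}.
\end{itemize}
\end{lemma}
\begin{proof}
Automorphisms permute the copies of $H$. Exactly one arc between distinct
copies starts at each vertex, so the automorphisms are transitive on these
arcs. Hence any two adjacent copies are joined by the same number $\mu$ of
edges, and $\mu$ divides $|H|$.

\emph{Case $\mu=1$.} Contracting the copies yields a connected
$|H|$-regular arc-transitive graph of which $G$ is an $H$-expansion.

\emph{Case $\mu=|H|$.} Then $G$ consists of two copies joined by a perfect
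matching. For $H=K_3$ this is $K_3\square K_2$, and for $H=K_4$ it is the
ring of length four in~(v). For $H=C_4$, each copy has four of the six
possible edges, so some edge of one copy is matched to an edge of the
other. This gives a further 4-cycle, contrary to assumption.

\emph{Case $\mu=2$ and $|H|=4$.} There are at least three copies, and they
are arranged cyclically. Each splits into two pairs, which are matched to
pairs in the two neighbouring copies. For $H=K_4$ we obtain a ring in~(v).
Let $H=C_4$. By vertex-transitivity either all pairs are edges or none is.
In the former case two matched pairs would form a further 4-cycle. So none
is, the two pairs in each copy are joined completely, and we obtain a ring
in~(vii).
\end{proof}

\begin{lemma}\label{ladder}
Let $G$ be a connected cubic graph with no triangle and no copy of
$K_{2,3}$.
\begin{enumerate}[label={\normalfont(\alph*)}]
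\item If every vertex lies in at least two 4-cycles, then $G$ is a cycle of
  $C_4$-bags of length $\ge4$.
\item If $G$ is edge-transitive and has a 4-cycle, then $G$ is the cube.
\end{enumerate}
\end{lemma}
\begin{proof}
In (b) every edge lies in a 4-cycle, so the assumption of (a) holds as
well. As there is no $K_{2,3}$, each path of length two lies in at most one
4-cycle. So every vertex lies in two or three 4-cycles.

\emph{Case 1: some vertex $v$ lies in three 4-cycles.} Let $x_1,x_2,x_3$ be
its neighbours, and let $y_i\neq v$ be the common neighbour of the two
$x_j$ with $j\neq i$. Since there is no triangle and no $K_{2,3}$, these
seven vertices are distinct, and the third neighbour $z_i$ of $y_i$ is none
of them. A second 4-cycle through $y_i$ contains a path $z_iy_ix_j$. Its
fourth vertex is not $v$, so it is some $y_h$ with $h\neq i$, and
$z_i=z_h$. As this holds for every $i$, we have $z_1=z_2=z_3$. Hence $G$ is
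the cube, which is a cycle of $C_4$-bags of length four.

\emph{Case 2: every vertex lies in exactly two 4-cycles.} At each vertex,
one edge lies in both 4-cycles and the other two lie in just one. So $G$ is
not edge-transitive, and the edges lying in two 4-cycles form a perfect
matching $M$. Every 4-cycle contains the $M$-edge at each of its vertices.
Thus each edge in $M$ is joined by perfect matchings to two other edges in
$M$, which are distinct as $G\neq K_4$. This accounts for all edges, so $G$
is a cycle of $C_4$-bags. Length three would give $K_3\square K_2$ or
$K_{3,3}$, and both are excluded.
\end{proof}

\section{Analysing degree at least four}\label{sec4}

\begin{keylemma}\label{key4}
Let $G$ be a connected vertex-transitive graph of degree $d\ge4$ such that
$|N(\{u,v\})|\ge5$ for all distinct vertices $u,v$. Then $G$ is
quasi-5-connected or the line graph of the cube.
\end{keylemma}
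\begin{proof}
Assume that $G$ is not quasi-5-connected, and let $k$ be the least order of
a separation, so $1\le k\le4$. Some separation of order $k$ has two sides
of size $\ge2$: for $k=4$ by assumption, and for $k\le3$ because $d\ge4$.
Choose such a separation $(A,S,B)$ with $|A|$ minimum. Since $|N(A)|\le4$,
we have $|B|\ge|A|\ge3$.

\smallskip
\emph{Step 1: $|A|\le4$ and $d=k=4$.}
Take an automorphism that maps some vertex of $S$ into $A$, and let
$(C,T,D)$ be the image of $(A,S,B)$. Then $A\cap T\neq\emptyset$ and
$|C|,|D|\ge|A|$. We claim that
\begin{equation}\label{count}
|A\cap T|\le|S\cap D|\qquad\text{and}\qquad|A\cap T|\le|S\cap C|.
\end{equation}
Indeed, if $|A\cap T|>|S\cap D|$, then
\[
|B\cap D|=|D|-|A\cap D|-|S\cap D|>|A|-|A\cap D|-|A\cap T|\ge0.
\]
Moreover, $N(B\cap D)$ lies in $(T\sm A)\cup(S\cap D)$, which avoids $A$
and has fewer than $k$ vertices. So $B\cap D$ is a side of a separation of
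order less than $k$, a contradiction. The second inequality follows by
exchanging $C$ and $D$.

Next,
\begin{equation}\label{corner}
N(A\cap C)\subseteq(A\cap T)\cup(S\sm D).
\end{equation}
The right-hand side avoids $B$ and has at most $k$ vertices
by~\eqref{count}. As $A\cap C$ is a proper subset of $A$, the minimality of
$k$ and of $|A|$ gives $|A\cap C|\le1$. Likewise $|A\cap D|\le1$. Adding
the two inequalities in~\eqref{count} yields
\begin{equation}\label{half}
2|A\cap T|+|S\cap T|\le k\le4.
\end{equation}
Hence $|A\cap T|\le2$ and $|A|\le4$. As $|A|\ge3$, the set $A\sm T$ is
non-empty. By~\eqref{corner} and its analogue for $D$, every vertex in
$A\sm T$ has degree at most $k$. So $d=k=4$, and every such vertex is
adjacent to all of $A\cap T$. Note also that $|G|\ge3+4+3=10$.

\smallskip
\emph{Step 2: $G$ has a 4-cycle, and a vertex that lies in two triangles.}
Every $s\in S$ has at least two neighbours in $A$. Otherwise $s$ has no
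neighbour in $A-a$ for some $a\in A$, and $(A-a,\,S-s+a,\,B+s)$ contradicts
the choice of $A$.

Suppose that $|A|=4$. Then $|A\cap T|=2$, and we may write $A\cap C=\{v\}$
and $A\cap D=\{w\}$. The vertices $v,w$ form a 4-cycle with $A\cap T$.
By~\eqref{half} we have $S\cap T=\emptyset$, so the two remaining
neighbours of $v$ lie in $S\cap C$. Neither is adjacent to $w\in D$, so
each has a neighbour in $A\cap T$. This gives two triangles at $v$.

Suppose that $|A|=3$. At least eight edges join $A$ to $S$, so $G[A]$ has
at most two edges. It has no isolated vertex $a$, as otherwise
$N(A-a)\subseteq S$. Thus $G[A]$ is a path $xvy$, exactly eight edges join
$A$ to $S$, and every vertex of $S$ has exactly two neighbours in $A$. Each
of the two neighbours of $v$ in $S$ forms a triangle with $v$ and one of
$x,y$. The other two vertices of $S$ form a 4-cycle with $x$ and $y$.

\smallskip
\emph{Step 3: $G$ is the line graph of the cube.}
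No edge $uv$ lies in two triangles, since this would give
$|N(\{u,v\})|\le4$. By Step~2 and vertex-transitivity, every vertex
therefore lies in exactly two triangles, and every edge in exactly one. Let
$R$ be the graph whose vertices are the triangles of $G$, with each vertex
of $G$ serving as an edge between its two triangles. Then $R$ is simple,
connected, cubic and edge-transitive, and $G$ is its line graph.

The graph $R$ has no triangle, as its three edges would form a triangle of
$G$ and hence be incident with a common vertex of $R$. It has no copy of
$K_{2,3}$, as its six edges would form a set $X\subseteq V(G)$ with
$|N(X)|\le3$, whereas $k=4$ and $|G|\ge10$. The 4-cycle from Step~2 has no
chord, because no edge lies in two triangles, so it comes from a 4-cycle of
$R$. By Lemma~\ref{ladder}\,(b), $R$ is the cube.
\end{proof}

\begin{lemma}\label{link}
Let $G$ be a connected 4-regular vertex-transitive graph without twins, in
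which some edge lies in at least two triangles. Then $G$ is not
edge-transitive, and either every vertex lies in exactly one copy of $K_4$,
or $G=C_\ell^2$ for some $\ell\ge6$.
\end{lemma}
\begin{proof}
All \emph{links} $G[N(u)]$ are isomorphic to one graph $\Lambda$ on four
vertices. The degree of $x$ in the link of $u$ is the number of triangles
containing $ux$. An edge in three triangles would join twins, so $\Lambda$
has maximum degree exactly two. Thus $\Lambda$ is one of $C_4$,
$K_3\sqcup K_1$, $P_3\sqcup K_1$ and $P_4$, where $P_n$ is the path on $n$
vertices.

Suppose that the link of $u$ is a 4-cycle $x_1x_2x_3x_4$. For $i=1,3$, the
link of $x_i$ is then a 4-cycle $x_2ux_4y_i$ with $y_i\notin N(u)$. Since
$x_2$ has only one neighbour besides $u,x_1,x_3$, we get $y_1=y_3$, and
this vertex is a twin of $u$. So $\Lambda\neq C_4$. In particular $\Lambda$
is not regular, and $G$ is not edge-transitive. If
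$\Lambda=K_3\sqcup K_1$, then every vertex lies in exactly one $K_4$.

In the two remaining cases, call an edge \emph{heavy} if it lies in two
triangles. Every triangle has at least two heavy edges: if neither $ux$ nor
$uy$ were heavy in a triangle $uxy$, then $xy$ would be a component of the
link of $u$. So some vertex meets two heavy edges, and $\Lambda=P_4$.

Now every vertex meets exactly two heavy edges, and their other ends are
adjacent, being the inner vertices of its link. Hence there is a cycle $O$
of heavy edges, and $O^2\subseteq G$. If $O$ were a triangle, then the
second triangle on an edge of $O$ would have only one heavy edge. If $O$
had length four or five, then $G$ would contain a $K_4$, but $P_4$ has no
triangle. So $O$ has length at least six. Then $O^2$ is 4-regular, and
$G=O^2$.
\end{proof}

\begin{proposition}\label{prop4}
Let $G$ be a connected vertex-transitive graph of degree $d\ge4$.
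\begin{enumerate}[label={\normalfont(\alph*)}]
\item If $d=4$ and $G$ is arc-transitive, then $G$ is quasi-5-connected, a
  cycle of $K_{2,2}$-bags, or the line graph of the cube.
\item In any case, $G$ is listed in Theorem~\ref{main}.
\end{enumerate}
\end{proposition}
\begin{proof}
By Key Lemma~\ref{key4}, we may assume that $|N(\{u,v\})|\le4$ for some
$u\neq v$. If $u,v$ can be chosen as twins, then both assertions follow
from Lemma~\ref{twins}. Indeed, $K_{d+1}$ is quasi-5-connected, $K_{4,4}$
is the cycle of $K_{2,2}$-bags of length four, and cycles of $K_4$-bags are
5-regular.

Otherwise $N(u)\sm\{v\}$ and $N(v)\sm\{u\}$ are distinct subsets of
$N(\{u,v\})$ of equal size, so this size is at most three. Hence $d=4$, and
$uv$ is an edge in two triangles. Moreover $G$ has no twins, as any twins
could have been chosen as $u,v$. So Lemma~\ref{link} applies. It shows that
$G$ is not arc-transitive, which completes the proof of~(a).

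For (b), Lemmas~\ref{link} and~\ref{contract} show that $G$ is listed in
(vi) or~(v), or is the $K_4$-expansion of a connected 4-regular
arc-transitive graph. In the last case we apply (a) to that graph and find
$G$ in (iii), (ix) or~(x).
\end{proof}

\section{Analysing degree three}\label{sec3}

\begin{keylemma}\label{key3}
Let $k\in\{3,4\}$, and let $G$ be a connected cubic vertex-transitive graph
with a separation $(X,S,Y)$ of order at most $k$ such that $|X|,|Y|\ge3$.
Then $G$ has a cycle of length at most $k$.
\end{keylemma}
\begin{proof}
Let $n:=|G|$. Call $U\subseteq V(G)$ \emph{balanced} if $3\le|U|\le n-3$,
and write $\partial(U)$ for the number of edges leaving $U$. Let $U$
consist of $X$ and all vertices of $S$ with at least two neighbours in $X$.
Then $U$ is balanced. An edge leaving $U$ either starts in $S\cap U$ or
runs from $X$ to $S\sm U$, and each vertex of $S$ accounts for at most one
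such edge. So $\partial(U)\le k$.

Let $\lambda\le k$ be the minimum of $\partial$ on balanced sets, and let
$A$ be a smallest balanced set with $\partial(A)=\lambda$. Then
$|A|\le n-|A|$.

Suppose that $|A|\ge5$. Since $\lambda\le4$, some $a\in A$ has all its
neighbours in $A$. Take an edge leaving $A$ and an automorphism $\varphi$
that maps one of its ends to $a$. The image of this edge has both ends in
$A$ and exactly one end in $\varphi(A)$. So both $\varphi(A)$ and its
complement meet $A$. One of these two sets, $C$ say, has $|A\cap C|\ge3$.
From $|C|\le n-|A|$ we get $|A\cup C|\le n-3$. Thus $A\cap C$ and $A\cup C$
are balanced. Counting edges gives
\[
\partial(A\cap C)+\partial(A\cup C)\le\partial(A)+\partial(C)=2\lambda,
\]
so $\partial(A\cap C)=\lambda$. As $A\cap C\neq A$, this contradicts the
choice of $A$.

Hence $|A|\in\{3,4\}$, and $G[A]$ has at least $(3|A|-k)/2$ edges. If
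$|A|=3$, then $G[A]$ is a triangle. If $|A|=4=k$, then it has at least four
edges and contains a cycle. If $|A|=4$ and $k=3$, then it has at least five
edges and contains a triangle.
\end{proof}

\begin{proposition}\label{prop3}
Let $G$ be a cubic quasi-4-connected vertex-transitive graph that is not
2-quasi-5-connected. Then $G$ is listed in Theorem~\ref{main} and is not
edge-transitive.
\end{proposition}
\begin{proof}
Some separation of order four has two sides of size $\ge3$, so $|G|\ge10$.
A triangle or a copy of $K_{2,3}$ would contain two vertices $u,v$ with
$|N(\{u,v\})|\le3$, contradicting quasi-4-connectivity. So $G$ has neither,
and by Key Lemma~\ref{key3} it has a 4-cycle. As $G$ is not the cube, it is
not edge-transitive by Lemma~\ref{ladder}\,(b).

If every vertex lies in at least two 4-cycles, then $G$ is listed in~(viii)
by Lemma~\ref{ladder}\,(a). Otherwise every vertex lies in exactly one
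4-cycle, which is induced. By Lemma~\ref{contract}, $G$ is then listed
in~(vii) or is a $C_4$-expansion of a connected 4-regular arc-transitive
graph. In the latter case Proposition~\ref{prop4}\,(a) and
Lemma~\ref{three} place $G$ in (iii), (ix) or~(x).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The listed graphs are vertex-transitive by Lemma~\ref{easy}. Conversely, a
quasi-4-connected vertex-transitive graph has degree $d\ge3$. If $d\ge4$,
it is listed by Proposition~\ref{prop4}. If $d=3$, it belongs to~(ii) or is
listed by Proposition~\ref{prop3}.
\end{proof}

\section{Appendix: Analysing lower connectivity}

\begin{lemma}\label{low}
Let $G$ be a connected cubic vertex-transitive graph that is not
quasi-4-connected. Then every vertex lies in exactly one triangle.
\end{lemma}
\begin{proof}
Since $K_4$ and $K_{3,3}$ are quasi-4-connected, $G$ has no twins by
Lemma~\ref{twins}. Two triangles at a vertex would share an edge, whose
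ends would be twins. So it suffices to find one triangle.

The graph $G$ has a separation of order at most three with two sides of
size $\ge2$; for order at most two, the size condition holds because $G$ is
cubic. If both sides have size $\ge3$, then Key Lemma~\ref{key3} provides a
triangle. Otherwise some side consists of two vertices. They are not twins,
so they are adjacent. Each has two neighbours in the separator, so they
have a common neighbour.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The graphs named are vertex-transitive, trivially or by Lemma~\ref{easy}.
Let $G$ be connected and vertex-transitive. If its degree is at most two,
then it is a cycle, $K_2$ or $K_1$. By Proposition~\ref{prop4} and
Theorem~\ref{main}, we may therefore assume that $G$ is cubic and not
quasi-4-connected. By Lemmas~\ref{low} and~\ref{contract}, $G$ is then
$K_3\square K_2$ or the $K_3$-expansion of a connected cubic arc-transitive
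graph $Q$. Either all edges of $Q$ lie in triangles or none does, so no
vertex of $Q$ lies in exactly one triangle. Hence $Q$ is quasi-4-connected
by Lemma~\ref{low}, and 2-quasi-5-connected by Proposition~\ref{prop3}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CK} J.~Carmesin and J.~Kurkofka,
\emph{Canonical decompositions of 3-connected graphs}, arXiv:2304.00945.

\bibitem{DSS} C.~Droms, B.~Servatius and H.~Servatius,
\emph{The structure of locally finite two-connected graphs},
Electron. J. Combin. \textbf{2} (1995), R17.

\bibitem{EJS} E.~Eiben, R.~Jajcay and P.~\v{S}parl,
\emph{Symmetry properties of generalized graph truncations},
J. Combin. Theory Ser. B \textbf{137} (2019); arXiv:1704.07165.

\bibitem{Ham} Y.~O.~Hamidoune,
\emph{Some additive applications of the isoperimetric approach},
Ann. Inst. Fourier \textbf{58} (2008); arXiv:0706.0635.

\bibitem{HLL} Y.~O.~Hamidoune, A.~Llad\'o and S.~C.~L\'opez,
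\emph{On vosperian and superconnected vertex-transitive digraphs},
arXiv:1006.5129.

\bibitem{Tetra} J.~Kurkofka and T.~Planken,
\emph{A Tutte-type canonical decomposition of 3- and 4-connected graphs},
arXiv:2504.00760.

\bibitem{KP} J.~Kurkofka and T.~Planken,
\emph{A characterisation of all vertex-transitive finite graphs of
connectivity $<5$}, arXiv:2602.09811.

\bibitem{Mader70} W.~Mader,
\emph{\"Uber den Zusammenhang symmetrischer Graphen},
Arch. Math. \textbf{21} (1970), 331--336.

\bibitem{Mader71} W.~Mader,
\emph{Eine Eigenschaft der Atome endlicher Graphen},
Arch. Math. \textbf{22} (1971), 333--336.

\bibitem{Meng} J.~Meng,
\emph{Connectivity of vertex and edge transitive graphs},
Discrete Appl. Math. \textbf{127} (2003), 601--613.

\bibitem{NS} R.~Nedela and M.~\v{S}koviera,
\emph{Atoms of cyclic connectivity in cubic graphs},
Math. Slovaca \textbf{45} (1995), 481--499.

\bibitem{PV} P.~Poto\v{c}nik and J.~Vidali,
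\emph{Girth-regular graphs},
Ars Math. Contemp. \textbf{17} (2019); arXiv:1802.01881.

\bibitem{PW} P.~Poto\v{c}nik and S.~Wilson,
\emph{Tetravalent edge-transitive graphs of girth at most 4},
J. Combin. Theory Ser. B \textbf{97} (2007), 217--236.

\bibitem{TM} Y.~Tian and J.~Meng,
\emph{Superconnected and hyperconnected small degree transitive graphs},
Graphs Combin. \textbf{27} (2011); doi:10.1007/s00373-010-0972-3.

\bibitem{Watkins} M.~E.~Watkins,
\emph{Connectivity of transitive graphs},
J. Combin. Theory \textbf{8} (1970), 23--29.
\end{thebibliography}
\end{document}
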